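\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\G}{{\mathfrak G}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\U}{{\mathrm U}}
\newcommand{\bB}{{\mathbf B}}
\newcommand{\bs}{{\mathbf s}}
\newcommand{\bc}{{\mathbf c}}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\om}{\omega}
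\newcommand{\ve}{\varepsilon}
\newcommand{\T}{\otimes}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Proj}{\operatorname{Proj}}

\begin{document}

\title[Birational maps, canonical bases and polytopes]
{Birational maps to flag varieties, canonical bases and polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Feigin's results on graph closures of birational maps from Grassmannians to all flag varieties $G/P$. The source of the map is an ordinary projective space for all partial flag varieties of type $A$ and all cominuscule varieties, and a weighted projective space in general. We determine every fiber of the projection to $G/P$. We prove that the coordinate ring of the graph closure is compatible with the dual canonical basis, and we obtain monomial bases of the dual modules, labeled by lattice points of convex polytopes. It follows that the graph closures are normal, have rational singularities and degenerate to toric varieties. Linearity of the fibers and the Minkowski property are proved for complete flags of type $A$ and for cominuscule varieties. Both fail for a two-step flag variety.
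\end{abstract}

\maketitle

\section*{Introduction}

Let $\cF=G/P$ be a complex flag variety of dimension $N$. A choice of coordinates on the open cell of $\cF$ gives a birational map $\bP^N\dashrightarrow\cF$. We write $\G$ for the closure of its graph and $\varphi:\G\to\cF$ for the projection. For Grassmannians the variety $\G$ appeared in the work of Borovik, Sturmfels and Sverrisd\'ottir \cite{BSS}. Feigin \cite{F1} proved that in this case the fibers of $\varphi$ are projective spaces $\bP^{k^2-1}$, and he constructed monomial bases and toric degenerations from poset polytopes. He proposed to extend these results to other flag varieties of type $A$ and to the symplectic and orthogonal groups.

Extensions were later found for the PBW degenerations of type $A$ flag varieties \cite{F2} and of symplectic Grassmannians \cite{Ka}; the latter include the Lagrangian Grassmannians. Both papers pass to degenerations in order to have a large group acting on $\G$. (For cominuscule varieties, resolutions of the birational map by blow-ups are studied in \cite{Di,FMW}.) In this paper we treat the flag varieties themselves, for all $G$ and $P$.

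We begin with type $A$. Let $\bC^n=E_1\oplus\dots\oplus E_{r+1}$ be a decomposition into consecutive coordinate blocks, let $d_j=\dim(E_1\oplus\dots\oplus E_j)$ and $E_{>j}=\bigoplus_{k>j}E_k$. Let $\cF$ consist of the flags $F_1\subset\dots\subset F_r$ with $\dim F_j=d_j$. Its open cell is parametrized by the block unitriangular matrices $1+a$, where $a=a_1+\dots+a_r$ and $a_j\in\Hom(E_j,E_{>j})\subset\mathrm{End}(\bC^n)$. We take the entries of $a$ as coordinates, so the points of $\bP^N$ are of the form $[t:a]$.

\begin{mainthm}\label{A}
Let $F\in\cF$ lie outside the open cell and put $F^0_k=F_k$. The fiber $\varphi^{-1}(F)$ consists of the points $[0:a]$ for which there exist flags $0=F^j_j\subset\dots\subset F^j_r\subset E_{>j}$, $1\le j\le r$, with $\dim F^j_k=d_k-d_j$ and
\begin{equation}\label{typeA}
F^j_k+\im a_j\subset F^{j-1}_k,\qquad a_j(F^{j-1}_k)\subset F^j_k\qquad(1\le j\le k\le r).
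\end{equation}
For complete flags this fiber is the projective space $\bP\bigl(\bigoplus_k F_k\cap E_{>k}\bigr)$.
\end{mainthm}

For $r=1$ conditions \eqref{typeA} read $\im a\subset F_1\subset\ker a$, which is the description in \cite{F1}.

For a general $G$ the block decomposition is replaced with a \emph{tower}, that is, a chain of Levi subgroups descending from $G$ to the Levi subgroup of $P$. A tower compactifies the open cell to a weighted projective space $\bP$, and the opposite parabolic subgroup $P^-$ acts on the graph closure $\G\subset\bP\times\cF$. A suitable tower gives the ordinary space $\bP^N$ for all flag varieties of type $A$, for all cominuscule varieties, and for $G/B$ in all types except $E_8$, $F_4$ and $G_2$. Theorem \ref{fibers} describes the fibers of $\varphi$ for every tower. Each $G/P$ has a unique tower with one step, and for this tower the answer is as follows.

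\begin{mainthm}\label{B}
Let $y\in\cF$ lie outside the open cell and let $c$ be the codimension of the orbit $P^-y$. For the one-step tower, $\varphi^{-1}(y)$ is the weighted projectivization of an affine chart of a Schubert variety of dimension $c$. If $\cF$ is cominuscule, then $\varphi^{-1}(y)\simeq\bP^{c-1}$.
\end{mainthm}

The homogeneous components of the coordinate ring of $\G$ are dual to cyclic $P^-$ modules $L_{\la,M}$ with cyclic vectors $\ell_{\la,M}$. Here $\la$ is a dominant character of $P$ and $M\ge0$. Using the tensor product of crystals, we define an explicit piecewise linear function $\kappa$ and put
\[
X(\la,M)=\{\bs\in\bR_{\ge0}^N:\ \kappa(\la,\bs)\le M\},\qquad S(\la,M)=X(\la,M)\cap\bZ^N.
\]
Let $\be_1,\dots,\be_N$ be the roots of the unipotent radical of $P$, ordered as in Section \ref{combinatorics}.

\begin{mainthm}\label{C}
For every $G/P$ and every tower the following holds.
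\begin{enumerate}
\item The vectors $f_{\be_1}^{s_1}\cdots f_{\be_N}^{s_N}\ell_{\la,M}$, $\bs\in S(\la,M)$, form a basis of $L_{\la,M}$.
\item The sets $X(\la,M)$ are convex rational polytopes.
\item The variety $\G$ is normal and has rational singularities. For ample $\la$ and $M>0$ it has a flat degeneration to the toric variety of $X(\la,M)$.
\end{enumerate}
\end{mainthm}

For Grassmannians we recover the polytopes and the bases of \cite{F1}. For the one-step towers we also find the defining relations of $L_{\la,M}$ (Theorem \ref{relations}). The proof of the basis theorem in \cite{F1} rests on the Minkowski property
\begin{equation}\label{Mink}
S(\la,M)+S(\la',M')=S(\la+\la',M+M').
\end{equation}
We prove this property in two families of cases and show that it is false in general. This is why our proof of Theorem \ref{C} uses canonical bases instead.

\begin{mainthm}\label{D}
\leavevmode
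\begin{enumerate}
\item For complete flags of type $A$, with the coordinates of Theorem \ref{A}, property \eqref{Mink} holds. The polytope $X(\la,M)$ is the Minkowski sum of a Gelfand--Tsetlin polytope and a simplex.
\item For every cominuscule variety, the modules $L_{\la,M}$ have monomial bases labeled by the lattice points of the polytopes attached in \cite{F1} to a suitable poset. These sets of lattice points satisfy \eqref{Mink}.
\item For the flags of dimensions $(2,3)$ in $\bC^4$, with the coordinates of Theorem \ref{A}, property \eqref{Mink} fails and $\varphi$ has a reducible fiber.
\end{enumerate}
\end{mainthm}

Part (2) is due to \cite{F1} in type $A$ and to \cite{Ka} in type $C$. Our argument also covers the quadrics, the spinor varieties and the two exceptional varieties.

Two questions are left open. For some varieties, such as the general isotropic Grassmannians, every tower has nontrivial weights, and we do not know whether Theorem \ref{C} has an analogue with an ordinary projective space. We also do not give defining relations for towers with several steps.

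Here is the plan of the paper. Section \ref{combinatorics} introduces the towers and the function $\kappa$. Section \ref{algebra} deals with the modules $L_{\la,M}$, their bases and the Minkowski property. Section \ref{geometry} is devoted to the fibers and the degenerations of $\G$. The key statement on canonical bases is proved in Appendix \ref{appendix}.

\section{Combinatorics}\label{combinatorics}

This section defines the sets $X(\la,M)$. Their convexity will be deduced from algebra in Section \ref{algebra}.

\subsection{Towers}
Let $G$ be a simply connected semisimple complex group with opposite Borel subgroups $B$, $B^-$, Weyl group $W$, simple roots $\al_i$ and fundamental weights $\om_i$, $i\in I$. Let $U^-$ be the unipotent radical of $B^-$. Its Lie algebra $\fn_-$ is spanned by the root vectors $f_\be$, $\be>0$, and we put $f_i=f_{\al_i}$. Let $P\supset B$ be the parabolic subgroup whose Levi subgroup has the simple roots $\al_i$, $i\in I_P$, and let $o\in\cF=G/P$ be the base point. We identify the unipotent radical $U_P^-$ of $P^-$ with the open cell $U_P^-o$. We denote by $\Lambda_P$ the set of weights $\la=\sum_{i\notin I_P}m_i\om_i$ with $m_i\in\bZ_{\ge0}$, and call $\la$ ample if all these $m_i$ are positive.

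\begin{dfn}
A tower with $r$ steps is a chain $I=I_0\supsetneq I_1\supsetneq\dots\supsetneq I_r=I_P$.
\end{dfn}

Fix a tower and let $G_j$ be the standard Levi subgroup attached to $I_j$. Let $R_j$ be the set of positive roots of $G_{j-1}$ which are not roots of $G_j$, and let $U_j^\pm$ be the unipotent subgroups with the roots $\pm R_j$. For an element $\be$ of the root lattice let $\tau_j(\be)$ be the sum of the coefficients of $\al_i$, $i\in I_{j-1}\setminus I_j$, in $\be$. For $\be\in R_j$ we set $\deg\be=\tau_j(\be)>0$.

Let $\delta_j(t)$, $t\in\bC^*$, be the element of the adjoint torus which multiplies each $f_\be$ by $t^{\tau_j(\be)}$. It commutes with $G_j$. Every $u\in U_P^-$ has a unique factorization $u=u_1\cdots u_r$ with $u_j\in U_j^-$, and we put
\[
t\star u=\bigl(\delta_1(t)u_1\delta_1(t)^{-1}\bigr)\cdots\bigl(\delta_r(t)u_r\delta_r(t)^{-1}\bigr).
\]
This action makes $A=\bC[U_P^-]$ a graded polynomial ring with generators of degrees $\deg\be$. We define $\bP=\Proj A[t]$, where $\deg t=1$.

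\begin{example}\label{towerA}
In type $A$ take $I_j=I\setminus\{d_1,\dots,d_j\}$. Then $U_j^-=1+\Hom(E_j,E_{>j})$ and $(1+a_1)\cdots(1+a_r)=1+a_1+\dots+a_r$. Hence $\bP$ is the space $\bP^N$ of Theorem \ref{A}. More generally, $\bP=\bP^N$ whenever each step deletes one cominuscule node. Every connected Dynkin diagram except $E_8$, $F_4$, $G_2$ has such a node, and these three are not subdiagrams of any other connected Dynkin diagram.
\end{example}

Let $w_j$ be the longest element of the Weyl group of $G_j$. The elements $w_jw_0$ have the nested inversion sets $R_1\cup\dots\cup R_j$. Hence we can fix a reduced word $(i_1,\dots,i_{\bar N})$ of $w_0$ such that the sequence $\be_k=s_{i_1}\cdots s_{i_{k-1}}\al_{i_k}$ lists first $R_1$, then $R_2,\dots,R_r$, and finally the positive roots of $G_r$. We embed $\bZ^N$ into $\bZ^{\bar N}$ by appending zeros.

\subsection{The polytopes}
Let $L_\la$ be the irreducible $G$ module with highest weight vector $\ell_\la$. Let $\bB$ be the canonical basis \cite{Lu}, let $-|b|$ be the weight of $b\in\bB$, and let $\bB(\la)=\{b:\ b\ell_\la\ne0\}$. Our reduced word gives Lusztig's bijection $\bZ_{\ge0}^{\bar N}\to\bB$, $\bs\mapsto b(\bs)$. We put $\deg b(\bs)=\sum_{k\le N}s_k\deg\be_k$.

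The set $\bB$ is a crystal with operators $\tilde f_i$ and functions $\ve_i$. We order tensor factors as in \cite{Lu}, so that on $\bB\T\bB(\la)$ one has
\begin{equation}\label{rule}
\begin{gathered}
\tilde f_i^{\,k}(b\T c)=\tilde f_i^{\,k-p}b\T\tilde f_i^{\,p}c,\\
p=\min\bigl(k,\ \max(0,\ \langle\la-|c|,\al_i^\vee\rangle+\ve_i(c)-\ve_i(b))\bigr).
\end{gathered}
\end{equation}
The Cartan embeddings $\bB(\mu+\la)\to\bB(\mu)\T\bB(\la)$ stabilize for large $\mu$, because \eqref{rule} does not involve $\mu$. We obtain an injection
\begin{equation}\label{split}
\bB\to\bB\T\bB(\la),\qquad b\mapsto b'\T b'',
\end{equation}
which sends $1$ to $1\T1$ and commutes with all $\tilde f_i$.

\begin{dfn}
For $\la\in\Lambda_P$ and $\bs\in\bZ_{\ge0}^N$ we set $\kappa(\la,\bs)=\deg\bigl(b(\bs)'\bigr)$.
\end{dfn}

Call a function tropical if it is obtained from the coordinates by addition, subtraction and taking minima.

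\begin{lem}\label{tropical}
The function $\kappa$ is tropical in the coordinates $m_i$, $s_k$.
\end{lem}
\begin{proof}
We use the following facts from \cite[Sections 3 and 5]{BZ}. The change of Lusztig's parameters between two reduced words is tropical. For a word beginning with $i$, the first parameter equals $\ve_i$, and $\tilde f_i$ raises it by one and keeps the others. The weight is linear in the parameters. Finally, $b(\bs)=\tilde f_{i_1}^{\,k_1}\cdots\tilde f_{i_{\bar N}}^{\,k_{\bar N}}1$, where the string parameters $k_l$ are tropical in $\bs$.

Thus the parameters of both factors on the right of \eqref{rule} are tropical in $k$, $\la$ and the parameters of $b$ and $c$. Starting from $1\T1$ and applying \eqref{rule} $\bar N$ times, we see that the parameters of $b(\bs)'$ are tropical in $(\la,\bs)$.
\end{proof}

So $\kappa$ extends uniquely to a continuous, positively homogeneous function of the nonnegative real variables $m_i$, $s_k$. It is piecewise linear with integer coefficients. We define $X(\la,M)$ and $S(\la,M)$ as in the Introduction.

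\begin{example}
The set $X(0,M)$ is the simplex $\sum s_k\deg\be_k\le M$. For $G=SL_2$ one has $\kappa(m\om_1,s)=\max(0,s-m)$, and $X(m\om_1,M)=[0,m+M]$.
\end{example}

\subsection{Posets and tableaux}
The following two statements are needed only for Theorem \ref{D}. For a finite poset $R$ let $S_R(m,M)$ be the set of $\bs\in\bZ_{\ge0}^R$ such that $\sum_{\be\in R'}s_\be\le km+M$ whenever $R'$ is a union of $k$ chains. In particular, $S_R(1,0)$ consists of the indicator vectors of the antichains.

\begin{thm}[Feigin and Samotij \cite{F1}]\label{FS}
For all integers $m,M,m',M'\ge0$ one has $S_R(m,M)+S_R(m',M')=S_R(m+m',M+M')$.
\end{thm}

Now let $T$ be a semistandard tableau with entries at most $n$. Let $\bs(T)=(s_{ik})_{i>k}$, where $s_{ik}$ counts the entries $i$ in row $k$. Let $\bc=(c_{ik})_{i>k}$ be a collection of nonnegative integers. We call the pair $(T,\bc)$ \emph{reduced} if there is no column $j_1<\dots<j_d$ of $T$ and no pair $(i,k)$ such that
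\begin{equation}\label{move}
k\le d,\qquad c_{ik}>0,\qquad j_k<i<j_{k+1}\quad(\text{where }j_{d+1}=\infty).
\end{equation}

\begin{lem}\label{reduced}
A reduced pair is determined by the shape of $T$ and by $\bs(T)+\bc$.
\end{lem}
\begin{proof}
Suppose that reduced pairs $(T,\bc)$, $(T',\bc')$ have the same shape and the same sum, and that $T\ne T'$. Take the lowest row $k$ in which they differ and the rightmost box of this row where they differ. We may assume that in this box $T'$ has the larger entry $i$. Then $i>k$, and row $k$ of $T'$ has more entries $i$ than row $k$ of $T$, so $c_{ik}>0$. If there is an entry below the box, it is the same in $T$ and $T'$, and hence exceeds $i$. Thus \eqref{move} holds for $(T,\bc)$, a contradiction.
\end{proof}

\section{Algebra}\label{algebra}

We now construct the modules $L_{\la,M}$ and describe their duals in terms of the dual canonical basis.

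\subsection{The modules}
We view $A$ as the subring of $\bC[U^-]$ of right $(U^-\cap G_r)$-invariants. The factorization $u=\exp(x_1f_{\be_1})\cdots\exp(x_{\bar N}f_{\be_{\bar N}})$ gives coordinates on $U^-$. Then $A=\bC[x_1,\dots,x_N]$ and $\deg x_k=\deg\be_k$. Let $A_{\le M}$ be the space of elements of degree at most $M$.

\begin{lem}\label{action}
The action of $P^-$ on the open cell preserves each $A_{\le M}$.
\end{lem}
\begin{proof}
The group $G_r$ conjugates all the factors $u_j$, and so preserves the grading. An element $v\in U_j^-$ sends $u_1\cdots u_r$ to
\[
(vu_1v^{-1})\cdots(vu_{j-1}v^{-1})(vu_j)u_{j+1}\cdots u_r.
\]
For $i<j$ we have $v\in G_i$, so the conjugation preserves the grading of $\bC[U_i^-]$. The comultiplication of $\bC[U_j^-]$ is graded, so a left translation does not raise the degree.
\end{proof}

Let $V_M=(A_{\le M})^*$ and let $v_M\in V_M$ be the evaluation at $o$.

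\begin{dfn}
For $\la\in\Lambda_P$ and $M\in\bZ_{\ge0}$ we set $\ell_{\la,M}=v_M\T\ell_\la$ and
\[
L_{\la,M}=\U(\fn_-)\ell_{\la,M}\subset V_M\T L_\la.
\]
\end{dfn}

The group $G_r$ preserves the line $\bC\ell_{\la,M}$, so $L_{\la,M}$ is a $P^-$ module. For Grassmannians it is the module of \cite{F1}. Let $A^\la\subset\bC[U^-]$ be the space of functions $u\mapsto\xi(u\ell_\la)$, $\xi\in L_\la^*$. Then $A^\la A^\mu=A^{\la+\mu}$, and $A^\la\subset A$ for $\la\in\Lambda_P$. Taking matrix coefficients, we identify $L_{\la,M}^*$ with
\[
H_{\la,M}=A_{\le M}\cdot A^\la\subset A.
\]

Write $f^\bs=f_{\be_1}^{s_1}\cdots f_{\be_N}^{s_N}$. Given a monomial order, let $\nu(h)$ be the exponent of the leading monomial of $h\ne0$, and for a subspace $H$ let $\nu(H)=\{\nu(h):0\ne h\in H\}$.

\begin{lem}\label{dual}
For any monomial order the vectors $f^\bs\ell_{\la,M}$, $\bs\in\nu(H_{\la,M})$, form a basis of $L_{\la,M}$.
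\end{lem}
\begin{proof}
The value of $h\in H_{\la,M}$ on $f^\bs\ell_{\la,M}$ is $\prod s_k!$ times the coefficient of $x^\bs$ in $h$. Choose a basis of $H_{\la,M}$ with distinct leading monomials. Its pairing with our vectors is a triangular matrix with nonzero diagonal.
\end{proof}

Unless stated otherwise, we use the lexicographic order with $x_1>x_2>\cdots$.

\subsection{Bases}
The ring $\bC[U^-]$ is the graded dual of $\U(\fn_-)$. Let $b^*$, $b\in\bB$, be the dual canonical basis at $q=1$. It is unitriangular with respect to the dual PBW basis in the lexicographic order \cite[Section 4]{Ki}, so
\begin{equation}\label{lead}
\nu(b(\bs)^*)=\bs\quad\text{for all }\bs\in\bZ_{\ge0}^{\bar N}.
\end{equation}

For $\Sigma\subset\bB$ let $A(\Sigma)$ be the span of $b^*$, $b\in\Sigma$. We call $\Sigma$ \emph{admissible} if $\bB\setminus\Sigma$ spans a left ideal of the quantized algebra $\U_q(\fn_-)$. Unions and intersections of admissible sets are admissible. For a dominant weight $\la$ we use \eqref{split} to define
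\[
\Sigma*\la=\{b\in\bB:\ b'\in\Sigma\}.
\]
The next proposition is proved in Appendix \ref{appendix}.

\begin{prop}\label{key}
If $\Sigma$ is admissible, then $\Sigma*\la$ is admissible and $A(\Sigma*\la)=A(\Sigma)\cdot A^\la$.
\end{prop}

\begin{lem}\label{filtration}
The set $\Sigma_M=\{b(\bs):\ \bs\in\bZ^N_{\ge0},\ \deg b(\bs)\le M\}$ is admissible, and $A_{\le M}=A(\Sigma_M)$.
\end{lem}
\begin{proof}
It suffices to show that $A_{\le M}=A(\Sigma)$ for some admissible $\Sigma$. Indeed, $A_{\le M}$ is spanned by monomials, so \eqref{lead} then forces $\Sigma=\Sigma_M$. We use induction on $r$. For $r=0$ one has $A=\bC$ and $\Sigma=\{1\}$.

Let $r>0$. Since $U^-=U_1^-\rtimes(U^-\cap G_1)$, we have $A=C\T A'$. Here $C=\bC[U_1^-]$ is the ring of right $(U^-\cap G_1)$-invariants, and $A'$ is the ring of the tower $I_1\supset\dots\supset I_r$, pulled back from the quotient group $U^-\cap G_1$. The canonical basis of $G_1$ consists of the elements $b\in\bB$ with $\tau_1(|b|)=0$, and the other elements span a two-sided ideal. So by induction $A'_{\le M}=A(\Sigma'_M)$ for admissible subsets $\Sigma_M'\subset\bB$.

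Let $\om=\sum_{i\notin I_1}\om_i$. The orbit $U_1^-[\ell_\om]$ is the affine chart of $G[\ell_\om]\subset\bP(L_\om)$ where the coefficient of $\ell_\om$ is nonzero, so $C=\bigcup_mA^{m\om}$. The grading of $C$ is given by $\tau_1$, and $\tau_1$ vanishes on the weights of $A'$. By Proposition \ref{key}, the space $C_{\le k}A'_{\le M-k}$ therefore corresponds to the admissible set
\[
\{b:\ \tau_1(|b|)\le k\}\ \cap\ \bigcup_m\bigl(\Sigma'_{M-k}*m\om\bigr).
\]
The union of these sets over $k=0,\dots,M$ is the required $\Sigma$.
\end{proof}

\begin{thm}\label{basis}
The elements $b(\bs)^*$, $\bs\in S(\la,M)$, form a basis of $H_{\la,M}$. In particular, $\nu(H_{\la,M})=S(\la,M)$, and each of the families $b(\bs)\ell_{\la,M}$ and $f^\bs\ell_{\la,M}$, $\bs\in S(\la,M)$, is a basis of $L_{\la,M}$.
\end{thm}
\begin{proof}
Lemma \ref{filtration} and Proposition \ref{key} give $H_{\la,M}=A(\Sigma_M*\la)$. Let $\Sigma_\infty=\bigcup_M\Sigma_M$. Since $\bigcup_MH_{\la,M}=A=A(\Sigma_\infty)$, we have $b\in\Sigma_\infty$ if and only if $b'\in\Sigma_\infty$. Hence $\Sigma_M*\la$ consists of the elements $b(\bs)$ with $\bs\in\bZ_{\ge0}^N$ and $\kappa(\la,\bs)\le M$. The remaining claims follow from \eqref{lead} and Lemma \ref{dual}.
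\end{proof}

\begin{cor}\label{convex}
The function $\kappa$ is the maximum of finitely many linear forms with integer coefficients. The sets $X(\la,M)$ are convex rational polytopes.
\end{cor}
\begin{proof}
We have $H_{\la,M}H_{\la',M'}\subset H_{\la+\la',M+M'}$ and $\nu(hh')=\nu(h)+\nu(h')$. Theorem \ref{basis} gives
\[
\kappa(\la+\la',\bs+\bs')\le\kappa(\la,\bs)+\kappa(\la',\bs')
\]
at integer points. By homogeneity and continuity the same holds at real points, so $\kappa$ is convex. A convex piecewise linear function is the maximum of its linear pieces. Finally, $X(\la,M)$ is a rational polyhedron which contains $0$ and only finitely many lattice points, so it is bounded.
\end{proof}

This proves parts (1) and (2) of Theorem \ref{C}.

\subsection{The Minkowski property in type \texorpdfstring{$A$}{A}}
In this subsection we use the towers of Example \ref{towerA}. For complete flags the coordinates are the entries of a lower unitriangular matrix $(x_{ik})$, ordered as
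\[
x_{21}>x_{31}>\dots>x_{n1}>x_{32}>\dots>x_{n,n-1}.
\]
We write $x_{kk}=1$, and $x_{ik}=0$ for $i<k$. The straightening argument below is in the spirit of the one in \cite{BC} for generic matrices.

\begin{thm}\label{complete}
For $\cF=SL_n/B$ the set $S(\la,M)$ consists of the sums $\bs(T)+\bc$, where $T$ is a semistandard tableau of shape $\la$, $\bc\in\bZ^N_{\ge0}$ and $\sum c_{ik}\le M$.
\end{thm}
\begin{proof}
For $J=\{j_1<\dots<j_d\}$ let $p_J$ be the minor with rows $J$ and columns $1,\dots,d$. Expansion along the first column and induction show that its leading monomial is $\prod_kx_{j_k,k}$. Let $p_T$ be the product of the $p_J$ over the columns of $T$. The $p_T$ with $T$ semistandard of shape $\la$ form a basis of $A^\la$, with distinct leading exponents $\bs(T)$. Sorting the rows of a filling with strictly increasing columns gives a semistandard tableau $T$. So the product of minors attached to such a filling equals $p_T$ plus a combination of basis elements with smaller leading monomials.

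The space $H_{\la,M}$ is spanned by the products $p_Tx^\bc$ with $\sum c_{ik}\le M$. We claim that the reduced pairs suffice. Suppose that \eqref{move} holds for a column $J$. Write $K=J\cup\{i\}=\{a_1<\dots<a_{d+1}\}$, so that $a_k=j_k$ and $a_{k+1}=i$. A determinant with a repeated column vanishes, whence
\[
\sum_{l=1}^{d+1}(-1)^l\,x_{a_l,k}\,p_{K\setminus a_l}=0.
\]
The terms $l=k$ and $l=k+1$ have the same leading monomial. We compare the other terms with it. For $l>k+1$ the first difference is in column $k$, where $x_{ik}$ is replaced with the smaller variable $x_{a_l,k}$. For $l<k$ the term is zero unless $a_l\ge k>l$. In that case the first difference is in column $l$, where the variable $x_{a_l,l}$ is replaced with the smaller variable $x_{a_{l+1},l}$.

Solving for the term $x_{ik}p_J$ and sorting the rows, we write $p_Tx^\bc$ as $p_{T'}x^{\bc'}$ plus a combination of spanning products with smaller leading monomials. Here $p_{T'}x^{\bc'}$ is a spanning product with the same leading monomial as $p_Tx^\bc$, and the sum of the entries of $T'$ is larger than that of $T$. There are finitely many pairs, so the claim follows by induction.

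By Lemma \ref{reduced} the reduced pairs give distinct leading monomials. Hence every element of $\nu(H_{\la,M})$ has the form $\bs(T)+\bc$. Conversely, $\bs(T)+\bc=\nu(p_Tx^\bc)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}(1)]
Splitting a tableau into columns, and merging two tableaux row by row, we deduce \eqref{Mink} from Theorem \ref{complete}. If $\bs\in X(\la,M)$ is rational, then $k\bs\in S(k\la,kM)$ for some $k>0$, so $\bs$ is an average of points of $S(\la,M)$. Thus $X(\la,M)$ is the convex hull of $S(\la,M)$, and $X(\la,M)=X(\la,0)+X(0,M)$. The first summand is the convex hull of the points $\bs(T)$. This is the Gelfand--Tsetlin polytope, written in terms of the differences of consecutive rows of a pattern.
\end{proof}

\begin{example}\label{fail}
Let $n=4$ and $(d_1,d_2)=(2,3)$. The coordinates are $x_{31},x_{32},x_{41},x_{42},x_{43}$. The space $A^{\om_3}$ is spanned by $1$, $x_{43}$ and $p_k=x_{3k}x_{43}-x_{4k}$, $k=1,2$. Therefore $H_{\om_3,1}$ contains
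\[
x_{43}p_k+x_{4k}x_{43}=x_{3k}x_{43}^2,\qquad x_{32}p_1-x_{31}p_2=x_{31}x_{42}-x_{32}x_{41}.
\]
Take an arbitrary monomial order. If $x_{4k}$ is the leading monomial of $p_k$ for some $k$, then the exponent of $x_{3k}x_{43}^2$ is not in $\nu(H_{\om_3,0})+\nu(H_{0,1})$. Otherwise every quadratic monomial with exponent in this sum is divisible by $x_{43}$, and the sum misses the leading exponent of $x_{31}x_{42}-x_{32}x_{41}$. So \eqref{Mink} fails, and no other monomial order restores it.
\end{example}

\subsection{Cominuscule varieties}
Let $G$ be simple and let $I\setminus I_P=\{d\}$, where $\al_d$ has coefficient one in the highest root. Then $r=1$, the Lie algebra $\fa$ of $U_P^-$ is abelian, and $A=\bC[\fa]$ has the standard grading. Put $R=R_1$ and let $Y\subset\fa$ be the closure of the orbit $G_1f_{\al_d}$. The next lemma collects classical facts.

\begin{lem}\label{poset}
There exist a partial order on $R$ and a monomial order on $A$ such that
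\begin{enumerate}
\item the initial ideal of the ideal of $Y$ is generated by the products $x_\be x_\gamma$ with $\be,\gamma$ incomparable;
\item $R$ has exactly $\dim L_{\om_d}$ antichains.
\end{enumerate}
In type $A$ one can take the poset of \cite{F1} and our lexicographic order.
\end{lem}
\begin{proof}
For (1) it suffices to check that the incomparable products lie in the initial ideal and that the monomials supported on chains are linearly independent on $Y$.

\emph{Type $A_{n-1}$.} Here $Y$ consists of the matrices $x_{ik}=y_iz_k$, $k\le d<i$. Order the pairs $(i,k)$ componentwise. Distinct chain monomials give distinct monomials in $y,z$. If $\be,\be+\gamma\in R$ and $\gamma$ is a positive root of $G_1$, then $\be$ precedes $\be+\gamma$ in our list of roots, since this list is a convex order. So for $i<i'$ and $k<k'$ the largest variable in the corresponding $2\times2$ minor is $x_{ik'}$, and the leading monomial is the incomparable product $x_{ik'}x_{i'k}$. The number of antichains is $\sum_j\binom dj\binom{n-d}j=\binom nd$.

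\emph{Type $B_n$, $n\ge2$.} Here $Y$ is a quadric in $\bC^{2n-1}$. Choose a monomial order for which its equation has a squarefree leading monomial $x_\be x_\gamma$. Choose a partial order in which $\{\be,\gamma\}$ is the only incomparable pair. It has $2n+1$ antichains.

\emph{Type $C_n$.} Here $Y$ consists of the symmetric matrices $x_{ij}=z_iz_j$, $i\le j$. Order the intervals $[i,j]$ by inclusion. Distinct chain monomials give distinct monomials in $z$. Compare monomials by degree, then by the weight equal to $-(j-i)^2$ on $x_{ij}$, and then lexicographically. If $i<k$ and $j<l$, then in the relation $x_{ij}x_{kl}=x_{il}x_{jk}$ (where $x_{jk}=x_{kj}$) the weight of the left side is larger by $2(k-i)(l-j)$. The number of antichains is the Catalan number $\frac1{n+2}\binom{2n+2}{n+1}=\binom{2n}n-\binom{2n}{n-2}$.

\emph{Types $D$ and $E$.} Use the usual order on roots. Then $\fa$ is a minuscule representation of $G_1$ with weight poset $R$, and $Y$ is the cone over its closed orbit. By \cite{Se} the chain monomials form a basis of $\bC[Y]$. Moreover, an incomparable product $x_\be x_\gamma$ is a combination of chain monomials, each of which involves a root below both $\be$ and $\gamma$. So the graded reverse lexicographic order attached to a linear extension of $R$ gives (1). The order ideals of $R$ are in bijection with the cosets $W/W_P$ \cite{Pr}. Their number is $\dim L_{\om_d}$, since $\om_d$ is minuscule.
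\end{proof}

The degeneration argument in the next proof is modeled on the one used for secant varieties in \cite{SS}.

\begin{thm}\label{cominuscule}
For the orders of Lemma \ref{poset} one has $\nu(H_{m\om_d,M})=S_R(m,M)$. Hence the vectors $f^\bs\ell_{m\om_d,M}$, $\bs\in S_R(m,M)$, form a basis of $L_{m\om_d,M}$.
\end{thm}
\begin{proof}
Since $f_{\al_d}^2\ell_{\om_d}=0$, we have $y^2\ell_{\om_d}=0$ for all $y\in Y$. So for $a\in\fa$ and $y_1,\dots,y_k\in Y$
\[
\exp\bigl(a+z(y_1+\dots+y_k)\bigr)\ell_{\om_d}=\exp(a)(1+zy_1)\cdots(1+zy_k)\ell_{\om_d}.
\]
As $H_{m\om_d,M}=A_{\le M}(A^{\om_d})^m$, every $h\in H_{m\om_d,M}$ satisfies
\begin{equation}\label{degree}
\deg_zh\bigl(a+z(y_1+\dots+y_k)\bigr)\le km+M.
\end{equation}

Let $h$ have the leading term $x^\bs$. Choose $\eta\in\bZ^R$ which induces our monomial order on the monomials of $h$ and of a Gr\"obner basis of the ideal of $Y$. Let $D_\epsilon$ multiply the coordinate $x_\be$ by $\epsilon^{\eta_\be}$. As $\epsilon\to0$, the polynomials $h_\epsilon=\epsilon^{\eta\cdot\bs}\,h\circ D_\epsilon^{-1}$ tend to $x^\bs$. They satisfy \eqref{degree} for all $a\in\fa$ and $y_i\in D_\epsilon Y$. The varieties $D_\epsilon Y$ form a flat family, and by Lemma \ref{poset}(1) its limit contains the indicator vector of every chain. A flat morphism is open, so each such vector is a limit of points of $D_\epsilon Y$ along any sequence $\epsilon\to0$.

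Now let $R'$ be a union of $k$ chains, which we may take disjoint. Let all coordinates of $a$ be equal to one and let the $y_i$ tend to the indicator vectors of these chains. In the limit \eqref{degree} becomes $\sum_{\be\in R'}s_\be\le km+M$. Thus $\nu(H_{m\om_d,M})\subset S_R(m,M)$.

This inclusion is an equality for $(m,M)=(1,0)$ by Lemma \ref{poset}(2), and clearly also for $(m,M)=(0,1)$. Since $\nu$ is additive on products, Theorem \ref{FS} gives equality in general. It remains to apply Lemma \ref{dual}.
\end{proof}

This proves Theorem \ref{D}(2).

\begin{rem}
For Grassmannians Theorems \ref{basis} and \ref{cominuscule} use the same monomial order. So $S(m\om_d,M)=S_R(m,M)$ for all $m,M$, and our polytopes coincide with those of \cite{F1}. For $M=0$ compare \cite{FK}.
\end{rem}

\section{Geometry}\label{geometry}

We return to an arbitrary tower. The space $\bP$ is the quotient of $(\bC\times U_P^-)\setminus\{(0,1)\}$ by the action $c\cdot(t,u)=(ct,c\star u)$ of $\bC^*$. We write its points as $[t:u]$.

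\begin{dfn}
The variety $\G\subset\bP\times\cF$ is the closure of $\{([1:u],uo):\ u\in U_P^-\}$.
\end{dfn}

Let $\widehat\G\subset\bC\times U_P^-\times\cF$ be the closure of the set of triples $(t,t\star u,uo)$, $t\ne0$. The quotient map is open, so $([t:u],y)\in\G$ if and only if $(t,u,y)\in\widehat\G$. All closures can be taken in the classical topology.

\subsection{The group action}
By Lemma \ref{action} the group $P^-$ acts on the graded ring $A[t]=\bigoplus_MA_{\le M}$, and hence on $\bP$ and $\G$. The map $\varphi$ is equivariant and $U_P^-$ has an open orbit in $\G$. The map $u\mapsto[uv_M]$ extends to an embedding $\bP\subset\bP(V_M)$ for all sufficiently divisible $M>0$, and for all $M>0$ if $\bP=\bP^N$. For such $M$ and ample $\la$, the Segre embedding gives
\[
\G\simeq\overline{U_P^-[\ell_{\la,M}]}\subset\bP(L_{\la,M}).
\]

\subsection{The fibers}
Over the open cell $\varphi$ is an isomorphism, and all other fibers lie in the divisor $t=0$. To describe them, put $\cF_j=G_jo$, so that $\cF_0=\cF$ and $\cF_r=\{o\}$. The elements $\delta_j(t)$ fix $\cF_j$ pointwise, and the action map $U_j^-\times\cF_j\to\cF_{j-1}$ is an open embedding. For $y\in\cF_{j-1}$ we define
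\[
\bar y=\lim_{t\to0}\delta_j(t)y,\qquad C_j(y)=\overline{U_j^+\bar y}.
\]
By the Bruhat decomposition $y=ugwo$, where $u\in U_j^-$, $g\in G_j$, and $w$ is an element of the Weyl group of $G_{j-1}$ which is shortest in its coset $W(G_j)w$. The group $B\cap G_j$ fixes $wo$. Hence
\begin{equation}\label{Schubert}
\bar y=gwo,\qquad C_j(y)=g\,\overline{(B\cap G_{j-1})wo}.
\end{equation}
So $C_j(y)$ is a translate of a Schubert variety of $\cF_{j-1}$.

The following lemma is a form of the well-known degeneration of the diagonal of a flag variety to a union of products of Schubert varieties (see \cite{BP}).

\begin{lem}\label{limit}
Fix a sequence $t_n\to0$ in $\bC^*$ and points $y,z\in\cF_{j-1}$. A sequence $y_n\to y$ in $\cF_{j-1}$ with $\delta_j(t_n)y_n\to z$ exists if and only if $z\in C_j(y)$.
\end{lem}
\begin{proof}
Write $y=u\bar y$ with $u\in U_j^-$, and put $\delta_{(n)}=\delta_j(t_n)$. The set $U_j^-G_jU_j^+$ is open in $G_{j-1}$ and the orbit map of $\bar y$ is a submersion. So for large $n$ any sequence converging to $y$ has the form $y_n=u_ng_nv_n\bar y$, where $u_n\to u$ in $U_j^-$, $g_n\to1$ in $G_j$ and $v_n\to1$ in $U_j^+$. Then
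\[
\delta_{(n)}y_n=\bigl(\delta_{(n)}u_n\delta_{(n)}^{-1}\bigr)\,g_n\,\bigl(\delta_{(n)}v_n\delta_{(n)}^{-1}\bigr)\bar y.
\]
The first two factors tend to $1$, so the limit lies in $C_j(y)$.

Conversely, let $z\in C_j(y)$ and choose $v_n'\in U_j^+$ with $v_n'\bar y\to z$. For each fixed $v'\in U_j^+$ one has $\delta_{(n)}^{-1}v'\delta_{(n)}\to1$. Repeating the terms of the sequence $v_n'$ sufficiently many times, we achieve that $v_n=\delta_{(n)}^{-1}v_n'\delta_{(n)}\to1$. Now take $y_n=uv_n\bar y$.
\end{proof}

\begin{thm}\label{fibers}
Let $u=u_1\cdots u_r$ with $u_j\in U_j^-$, and let $y\in\cF$. Then $(0,u,y)\in\widehat\G$ if and only if there exist points $y_j\in\cF_j$ such that $y_0=y$ and
\[
u_jy_j\in C_j(y_{j-1})\quad\text{for }j=1,\dots,r.
\]
For $y$ outside the open cell, $\varphi^{-1}(y)$ consists of the points $[0:u]$, $u\ne1$, with this property.
\end{thm}
\begin{proof}
By definition, $(0,u,y)\in\widehat\G$ if and only if there are sequences $t_n\to0$ and $v_{j,n}\in U_j^-$ such that
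\begin{equation}\label{sequences}
\delta_j(t_n)v_{j,n}\delta_j(t_n)^{-1}\to u_j\ \text{ for all }j,\qquad v_{1,n}\cdots v_{r,n}o\to y.
\end{equation}
Assume \eqref{sequences} and put $y_{j,n}=v_{j+1,n}\cdots v_{r,n}o\in\cF_j$. After passing to a subsequence, $y_{j,n}\to y_j$ for all $j$. Since $\delta_j(t_n)$ fixes $y_{j,n}$,
\[
\delta_j(t_n)y_{j-1,n}=\bigl(\delta_j(t_n)v_{j,n}\delta_j(t_n)^{-1}\bigr)y_{j,n}\to u_jy_j.
\]
Lemma \ref{limit} gives $u_jy_j\in C_j(y_{j-1})$.

Conversely, let the points $y_j$ be given. Fix a sequence $t_n\to0$ and put $y_{r,n}=o$. We construct the $v_{j,n}$ by descending induction on $j$, so that $y_{j-1,n}=v_{j,n}y_{j,n}$ tends to $y_{j-1}$. Lemma \ref{limit} provides $p_n\to y_{j-1}$ with $\delta_j(t_n)p_n\to u_jy_j$. For large $n$ we can write $\delta_j(t_n)p_n=u_n'y_n'$, where $u_n'\to u_j$ in $U_j^-$ and $y_n'\to y_j$ in $\cF_j$. Both $y_n'$ and $y_{j,n}$ tend to $y_j$, so there are $g_n\to1$ in $G_j$ with $g_ny_n'=y_{j,n}$. Put
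\[
v_{j,n}=\delta_j(t_n)^{-1}g_nu_n'g_n^{-1}\delta_j(t_n).
\]
Then the first condition in \eqref{sequences} holds, and $v_{j,n}y_{j,n}=g_np_n\to y_{j-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
A point of $\cF_j$ is the same as a flag $F^j=(F^j_k)_{k\ge j}$ in $E_{>j}$ with $\dim F_k^j=d_k-d_j$. Let $\pr$ be the projection of $E_j\oplus E_{>j}$ to $E_j$. The element $\delta_j(t)$ acts by $1$ on $E_j$ and by $t$ on $E_{>j}$. So for $y=F^{j-1}$ the flag $\bar y$ consists of the spaces $\pr(F_k^{j-1})\oplus(F^{j-1}_k\cap E_{>j})$.

Choose a basis of $E_j$ adapted to the chain $\pr(F^{j-1}_k)$, followed by a basis of $E_{>j}$ adapted to the chain $F^{j-1}_k\cap E_{>j}$. The group of upper triangular matrices in this basis is the product of $U_j^+$ and a block diagonal group fixing $\bar y$. Hence $C_j(y)$ is a Schubert variety for this basis. Its rank conditions say that it consists of the flags $F'$ with
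\[
\pr(F^{j-1}_k)\subset F_k'\subset E_j\oplus(F^{j-1}_k\cap E_{>j})\quad\text{for all }k\ge j.
\]
For the flag $u_jy_j$ we have $F_k'=(1+a_j)E_j\oplus F_k^j$. The left inclusion then means $a_j(F_k^{j-1})\subset F_k^j$, and the right one means $F_k^j+\im a_j\subset F_k^{j-1}$. So Theorem \ref{fibers} gives \eqref{typeA}.

Now let the flags be complete, with $E_k=\bC e_k$, and put $v_k=a_k(e_k)\in E_{>k}$. Conditions \eqref{typeA} imply $v_k\in F_k^{k-1}\subset F_k$. Conversely, let $v_k\in F_k$ for all $k$. We construct the flags $F^j$ inductively, keeping the property that $v_k\in F_k^j$ for $k>j$. Given $F^{j-1}$, put $F_j^j=0$ and choose successively subspaces $F^j_k$ of dimension $k-j$ such that
\[
F^j_{k-1}+\bC v_k\subset F^j_k\subset F^{j-1}_k\cap E_{>j}.
\]
This is possible, since the left space lies in the right one, the left has dimension at most $k-j$, and the right has dimension at least $k-j$. The first inclusion in \eqref{typeA} holds because $v_j\in F_j^{j-1}$. For the second one, either $F_k^{j-1}\subset E_{>j}$ and $a_j$ kills $F_k^{j-1}$, or $F^j_k=F_k^{j-1}\cap E_{>j}$ and this space contains $v_j$.
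\end{proof}

\begin{example}
For complete flags the fiber over a point of the cell $U^-wo$, $w\ne1$, is a projective space of dimension $\sum_i\max(0,w(i)-i)-1$.
\end{example}

\begin{example}\label{reducible}
In the setting of Example \ref{fail} let $F_1=\langle e_3,e_4\rangle$ and $F_2=\langle e_1,e_3,e_4\rangle$. The only space to be chosen in \eqref{typeA} is the line $F_2^1\subset\langle e_3,e_4\rangle$. The conditions are $x_{31}e_3+x_{41}e_4\in F^1_2$ and $\im a_2\subset F_2^1\subset\ker a_2$. The second condition says that $x_{43}=0$ or $F_2^1=\langle e_4\rangle$. Hence $\varphi^{-1}(F)$ is the union of two hyperplanes $\{x_{31}x_{43}=0\}\subset\bP^4$. Together with Example \ref{fail} this proves Theorem \ref{D}(3).
\end{example}

For the one-step tower we write $\tau$, $\delta$, $C$ in place of $\tau_1$, $\delta_1$, $C_1$.

\begin{proof}[Proof of Theorem \ref{B}]
By \eqref{Schubert} the variety $C(y)$ contains $o$, and Theorem \ref{fibers} gives
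\[
\varphi^{-1}(y)=\bigl((C(y)\cap U_P^-o)\setminus\{o\}\bigr)/\bC^*.
\]
By equivariance we may assume that $y=wo$. The weights of $T_y\cF$ are the roots $\be$ with $\tau(w^{-1}\be)<0$. Among them, those with $\tau(\be)\le0$ are tangent to $P^-y$ and those with $\tau(\be)>0$ are tangent to $U_1^+y$. So $\dim C(y)=c$.

In the cominuscule case $\tau$ takes only the values $0,\pm1$ on roots. Let $G'$ be the Levi subgroup whose roots are given by $\tau(\be)+\tau(w^{-1}\be)=0$, and let $\mathfrak g'$ be its Lie algebra. The orbits $U_1^+y$, $G'y$ and $(U_1^+\cap G')y$ have the same tangent space at $y$. So the third orbit is dense in the first two. The orbit $G'y$ is closed, because the stabilizer of $y$ contains a Borel subgroup of $G'$. Thus $C(y)=G'y=G'o$. The set $\exp(\fa\cap\mathfrak g')o$ is dense in $G'o$ and closed in the open cell, so it equals $C(y)\cap U_P^-o$. Therefore $\varphi^{-1}(y)=\bP(\fa\cap\mathfrak g')$.
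\end{proof}

\subsection{Toric degenerations and coordinate rings}
The idea of obtaining toric degenerations from the dual canonical basis is due to Caldero \cite{Ca}. We use the following facts from \cite[Section 2]{CHV}. If a graded subalgebra of a polynomial ring over $\bC$ has a finitely generated initial algebra, then it has a flat graded degeneration to this initial algebra. If the initial algebra is moreover normal, then the subalgebra is normal and has rational singularities.

\begin{proof}[Proof of Theorem \ref{C}(3)]
Let $\la$ be ample and $M>0$. Then $\bP\times\cF=\Proj\bigoplus_kA_{\le kM}\T A^{k\la}$. Restriction to the graph is the multiplication map, so
\[
\G=\Proj H,\qquad H=\bigoplus_{k\ge0}H_{k\la,kM}\,z^k\subset A[z].
\]
By Theorem \ref{basis} the initial algebra of $H$ is spanned by the monomials $x^\bs z^k$ with $\kappa(k\la,\bs)\le kM$. By Corollary \ref{convex} it is the semigroup algebra of the lattice points of the cone over $X(\la,M)$. Such an algebra is finitely generated and normal. This gives the degeneration and shows that $H$ is normal with rational singularities. The variety $\G$ is covered by quotients of affine open subsets of $\operatorname{Spec}H$ by $\bC^*$, and both properties pass to quotients by reductive groups \cite{Bo}.
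\end{proof}

Finally, we combine the description of the fibers with the basis theorem to obtain a presentation of the modules.

\begin{thm}\label{relations}
For the one-step tower, the cyclic $\U(\fn_-)$ module $L_{\la,M}$ is defined by the relations $f_i\ell_{\la,M}=0$, $i\in I_P$, together with
\[
f_{j_1}^{k_1}\cdots f_{j_p}^{k_p}\ell_{\la,M}=0\quad\text{if}\quad\tau(k_1\al_{j_1}+\dots+k_p\al_{j_p})>\tau(\la-w\la)+M,
\]
where $w=s_{j_1}\cdots s_{j_p}$ runs over all reduced expressions in $W$.
\end{thm}
\begin{proof}
Put $d_w=\tau(\la-w\la)$. Any vector $f_{j_1}^{l_1}\cdots f_{j_p}^{l_p}\ell_\la$ lies in the Demazure module of $w$, whose weights $\mu$ satisfy $\tau(\la-\mu)\le d_w$. Any monomial of $\tau$-degree larger than $M$ kills $v_M$. So the relations hold, by the Leibniz rule.

Conversely, let $h\in\bC[U^-]$ be orthogonal to the left ideal generated by the relations. We have to show that $h\in H_{\la,M}$. The first group of relations gives $h\in A$. Put $Y_w=\exp(\bC f_{j_1})\cdots\exp(\bC f_{j_p})$. Expanding the exponentials, we get from the second group
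\begin{equation}\label{bound}
\deg_zh\bigl(v\,\delta(z)a\delta(z)^{-1}\bigr)\le d_w+M\quad\text{for all }v\in U^-,\ a\in Y_w.
\end{equation}
Suppose that $h\in H_{\la,M'}\setminus H_{\la,M'-1}$ with $M'>M$.

Let $Z\subset\bC\times U_P^-\times L_\la$ be the closure of the set of triples $(t,t\star u,c\,u\ell_\la)$ with $t,c\in\bC^*$. Then $\bC[Z]=\bigoplus_{k,K}H_{k\la,K}\,c^kt^K$. Consider the function $\tilde h=h\,c\,t^{M'}\in\bC[Z]$. Modulo $t$, we may drop from $h$ the basis elements $b(\bs)^*$ with $\kappa(\la,\bs)<M'$. The remaining part $h_0$ satisfies $\kappa(k\la,\nu(h_0^k))=kM'$, so $h_0^k\notin H_{k\la,kM'-1}$ for all $k>0$. Thus $\tilde h$ is not nilpotent modulo $t$. By the Nullstellensatz, $\tilde h(0,u,\ell)\ne0$ for some point $(0,u,\ell)\in Z$.

The function $\tilde h$ is linear in $\ell$, so $\ell\ne0$. Since $\cF$ is compact, $[\ell]$ is the image of a point $y\in\cF$ with $(0,u,y)\in\widehat\G$. By Theorem \ref{fibers} and \eqref{Schubert},
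\[
y=vgwo,\qquad uo\in g\,\overline{Bwo},
\]
where $v\in U_P^-$, $g\in G_1$ and $w$ is shortest in $W_Pw$. Moreover, all such data give points of $\widehat\G$. Nonvanishing is an open condition, so we may assume that $g\in(U^-\cap G_1)(B\cap G_1)$. The group $B\cap G_1$ preserves $wo$ and $\overline{Bwo}$, so we may take $g\in U^-\cap G_1$. As $(Y_w\cap BwB)o$ is dense in $\overline{Bwo}$, we may also assume that $uo=gao$ with $a\in Y_w\cap BwB$.

Consider the curve $\gamma(z)=vg\,\delta(z)a\delta(z)^{-1}$ in $U^-$. As $z\to\infty$, we have $\delta(z)^{-1}\gamma(z)o\to uo$. Since $BwB=U_1^+wB$, the component of $a\ell_\la$ of highest $\tau$-degree is a nonzero vector of weight $w\la$. So $z^{-d_w}\gamma(z)\ell_\la$ tends to a nonzero multiple of $\ell$. Evaluating $\tilde h$ at the point $\gamma(z)o$ of the open cell with $t=z^{-1}$ and $c=z^{-d_w}$, we see that $z^{-d_w-M'}h(\gamma(z))$ has a nonzero limit. This contradicts \eqref{bound}.
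\end{proof}

\appendix
\section{A proof of the compatibility with the canonical basis}\label{appendix}

We follow the conventions of \cite{Lu}, with the quantum parameter denoted by $q$. Let $L^q_\mu$ be the simple module of the quantum group with highest weight vector $\ell_\mu$. The vectors $b\ell_\mu\T c\ell_\la$, where $b\in\bB(\mu)$ and $c\in\bB(\la)$, form the standard basis of $L^q_\mu\T L^q_\la$. We need three results of Lusztig.

\begin{enumerate}
\item[(a)] The module $L^q_\mu\T L^q_\la$ has an antilinear involution $\Psi(x\T y)=\Theta(\bar x\T\bar y)$. Here $\Theta=1\T1+\sum_{\gamma>0}\Theta_\gamma$, where $\Theta_\gamma\in\U_q(\fn_-)_{-\gamma}\T\U_q(\fn_+)_\gamma$ \cite[4.1.2, 27.3.1]{Lu}.
\item[(b)] There is a unique $\Psi$-invariant vector $b\diamond c$ which differs from $b\ell_\mu\T c\ell_\la$ by a combination of standard basis vectors with coefficients in $q^{-1}\bZ[q^{-1}]$. The transition matrix between the vectors $b\diamond c$ and the standard basis is unitriangular \cite[27.3.2]{Lu}.
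\item[(c)] The Cartan embedding $L^q_{\mu+\la}\to L^q_\mu\T L^q_\la$ sends the canonical basis into the basis $\{b\diamond c\}$ \cite[27.1.7]{Lu}. Modulo $q^{-1}$ it induces the embedding of crystals. Hence $b(\ell_\mu\T\ell_\la)=b'\diamond b''$ for $b\in\bB(\mu+\la)$.
\end{enumerate}

The passage from $\Psi$-stability to compatibility with the basis, used below, is a standard argument in the theory of based modules. For related results on tensor products with Demazure modules see \cite{FH}.

\begin{proof}[Proof of Proposition \ref{key}]
Let $J\subset\U_q(\fn_-)$ be the left ideal spanned by $\bB\setminus\Sigma$. Fix a number $k$ and take $\mu$ so large that $\bB(\mu)$ contains all $b$ for which $|b|$ has height at most $k$. The subspace $K=J\ell_\mu\T L^q_\la$ is a $\U_q(\fn_-)$ submodule of $L^q_\mu\T L_\la^q$. It is spanned by the standard basis vectors with $b\notin\Sigma$. By (a) it is $\Psi$-stable, because the first tensor factors of $\Theta$ lie in $\U_q(\fn_-)$. So $\Psi$ acts on the quotient $Q$ by $K$, which has the standard basis $b\ell_\mu\T c\ell_\la$ with $b\in\Sigma\cap\bB(\mu)$.

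A $\Psi$-invariant vector of $Q$ with all coordinates in $q^{-1}\bZ[q^{-1}]$ is zero. Otherwise take a nonzero coordinate for which $|b|$ has the smallest height. By (a) this coordinate is invariant under $q\mapsto q^{-1}$, which is impossible. It follows that $b\diamond c\in K$ for all $b\notin\Sigma$. By (b), the images in $Q$ of the vectors $b\diamond c$ with $b\in\Sigma$ are related to the standard basis by a unitriangular matrix over $\bZ[q^{-1}]$. So they are linearly independent, and they remain so at $q=1$.

Now apply (c) and the injectivity of \eqref{split}. In heights at most $k$, the annihilator of the image of $\ell_\mu\T\ell_\la$ in $Q$ is spanned by the elements $b$ with $b'\notin\Sigma$. This holds both for generic $q$ and at $q=1$. Since an annihilator is a left ideal and $k$ is arbitrary, $\Sigma*\la$ is admissible.

Let $J_1\subset\U(\fn_-)$ be the specialization of $J$ at $q=1$. In heights at most $k$ the specialization of $Q$ agrees with $(\U(\fn_-)/J_1)\T L_\la$. So the annihilator of the vector $1\T\ell_\la$ in this module is spanned by $\bB\setminus(\Sigma*\la)$, and its orthogonal complement in $\bC[U^-]$ is $A(\Sigma*\la)$. On the other hand, this complement is the space of matrix coefficients of $1\T\ell_\la$. The multiplication in $\bC[U^-]$ is dual to the comultiplication in $\U(\fn_-)$, so this space equals $J_1^\perp\cdot A^\la=A(\Sigma)\cdot A^\la$.
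\end{proof}

\end{document}
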